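\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\GeV}{~\text{GeV}}
\newcommand{\Hub}{\mathcal{H}}

\title{Addressing Six Standard Model Problems with Inflaton-Induced Mass Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A scale-invariant Technically Natural Higgs (TNH) model has been proposed as a common answer to the electroweak (EW) naturalness problem, neutrino masses, inflation, the baryon asymmetry, dark matter and the strong CP problem. We show that its Higgs mass rests on a cancellation of one part in $10^{20}$. We then construct a scale-invariant $R^2$ model that addresses the same six problems with a cancellation of about one part in ten, or one part in two if one non-minimal coupling is reduced threefold. These figures include inflaton and graviton loops, with logarithms running up to the Planck scale. The key step concerns the gravitational correction to the Higgs mass from an inflaton of mass $m$. The term of order $m^4/m_P^2$ vanishes together with the vacuum energy, to all orders in the Standard Model couplings. The first surviving term has two loops. We compute it and find $(280\GeV)^2$ for conformal coupling and the observed amplitude of curvature perturbations. The action has no mass parameter: the Peccei-Quinn, seesaw and EW scales all descend from inflaton loops. Leptogenesis proceeds without a resonance, and axion dark matter needs no tuned initial angle and is free of isocurvature constraints.}

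\begin{document}
\maketitle

\section{Introduction}

The aim of this paper is to find one model, without a finely tuned Higgs mass, for six questions that the Standard Model (SM) leaves open:
\begin{itemize}
\item[1)] the naturalness of the electroweak (EW) scale,
\item[2)] the masses and mixing of the neutrinos,
\item[3)] the origin of inflation,
\item[4)] the baryon asymmetry of the Universe (BAU),
\item[5)] the nature of dark matter (DM),
\item[6)] the absence of strong CP violation.
\end{itemize}
Rosenlyst~\cite{R22} approached this list by combining a partially composite Technically Natural Higgs (TNH)~\cite{R21} with scale-invariant $R^2$ inflation, scotogenic neutrinos and a QCD axion. We keep the last three ingredients and remove the composite sector, which turns out not to protect the EW scale. In our model the inflaton induces large masses only for gauge singlets. It reaches the Higgs doublet through graviton exchange and small Yukawa couplings.

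We adopt the criterion of finite naturalness~\cite{Bardeen,FPS}, as do Refs.~\cite{FHNR,Catinari}: power divergences are discarded, while all logarithms below the reduced Planck mass $m_P=2.435\times10^{18}\GeV$ are kept. Writing the coefficient of $H^\dagger H$ in the low-energy potential as a sum of independent contributions, we measure the tuning by
\begin{equation}
\Delta\equiv\frac{\max_i|\delta_i m_H^2|}{|m_H^2|}\,,\qquad m_H^2=\sum_i\delta_im_H^2=-\frac{m_h^2}{2}=-7.84\times10^3\GeV^2\,.\label{Delta}
\end{equation}
The TNH model has $\Delta\sim10^{20}$, whereas our two benchmarks have $\Delta\approx11$ and $\Delta\approx2$. Our numerical values are evaluations of analytic expressions, at leading logarithmic accuracy for the masses. Steps that rest on estimates are identified as such.

\section{The six open questions and their present status}

\textbf{The EW naturalness problem:} The SMASH model~\cite{SMASH} answers questions 2)--6) with a tuned Higgs mass. The VISH$\nu$ model~\cite{VISH,VISH2}, the closest competitor of the present work, also protects the EW scale by placing the heavy fields in a hidden sector~\cite{Foot}. Its protection is explicitly restricted to non-gravitational corrections, and its Planck, Peccei-Quinn (PQ) and EW scales are inputs.

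Gravitational corrections have been regarded as a serious obstacle. Using the one-loop calculation of Ref.~\cite{HillRoss}, Ref.~\cite{FHNR} finds a tuning of one part in $10^8$ for Starobinsky inflation and in $10^{3-4}$ for its scale-invariant version. Ref.~\cite{Catinari} finds that even an inflaton coupled only through gravity must be lighter than $10^{10-11}\GeV$. On the other hand, the one-loop beta functions of quadratic gravity~\cite{Agravity} show that the inflaton contribution vanishes at conformal coupling, as discussed in Ref.~\cite{Kannike}. A one-loop zero does not settle the matter, since $m^4/m_P^2$ exceeds $m_h^2$ by thirteen orders of magnitude for the Starobinsky mass $m$. In Section~\ref{sec:inflation} we reconcile these results, extend the cancellation to all orders in the SM couplings and compute what remains. To our knowledge, the remaining two-loop term has not been given before.

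\textbf{Neutrino masses and mixing:} We use Ma's scotogenic mechanism~\cite{Ma}, whose scale-invariant versions include Ref.~\cite{Suematsu}. The right-handed neutrinos (RHNs) also trigger EW symmetry breaking. This is related to the neutrino option~\cite{Brivio}, which was combined with a dynamical Planck mass in Ref.~\cite{Kubo}. A Higgs mass induced at one loop in quadratic gravity is considered in Ref.~\cite{Garces}.

\textbf{Inflation:} We retain the scale-invariant form~\cite{FHNR} of Starobinsky's model~\cite{Starobinsky}. Its massless dilaton can be overproduced during reheating~\cite{GT13}, and models with a hidden PQ sector face the same danger from axions~\cite{VISH2}. We compute both abundances.

\textbf{The matter-antimatter asymmetry:} The BAU comes from leptogenesis~\cite{FY} with non-thermally produced RHNs~\cite{LS}. In Section~\ref{sec:lepto} we show that this works for RHNs light enough to keep $\Delta$ small.

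\textbf{Dark matter:} The axion of Ref.~\cite{R22} has a decay constant $f_a\sim10^{15}\GeV$ and an initial angle $\theta_i\lesssim0.1$, and it is present during inflation. Its isocurvature power, $(\Hub_I/\pi f_I\theta_i)^2$, must be below about $0.04A_s$~\cite{Planck}. Here $\Hub_I\approx1.5\times10^{13}\GeV$ and $f_I$ are the Hubble rate and decay constant during inflation, and $A_s=2.1\times10^{-9}$. This requires $f_I\theta_i>5\times10^{17}\GeV$, which fails by more than three orders of magnitude if $f_I\sim f_a$. In our model the PQ symmetry is unbroken during inflation.

\textbf{The strong CP problem:} We use the PQ mechanism~\cite{PQ} with one vector-like quark~\cite{KSVZ}, as in Ref.~\cite{R22}. The mass that drives PQ breaking is now a calculable inflaton loop.

\section{The scale-invariant model}

\subsection{The EW scale in the minimal TNH model}

We first explain why the composite sector is dropped. The potential for the elementary field $\sigma_h$ and the misalignment angle $\vartheta=\pi-\theta$ is given in Eq.~(18) of Ref.~\cite{R21}:
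\begin{equation}
V=\tfrac12m_0^2\sigma_h^2+\tfrac14\lambda_H\sigma_h^4-\mathcal{A}f^2\cos\vartheta-\mathcal{B}f\sigma_h\sin\vartheta\,.
\end{equation}
Here $m_0$ is the elementary mass parameter and $f$ the decay constant, while $\mathcal{A}=8\pi Zfm_{23}$ and $\mathcal{B}=4\sqrt2\pi Zf^2y_{UD}$ contain the hyper-fermion masses and Yukawa couplings. Minimising over $\vartheta$ gives $\tan\vartheta=\mathcal{B}\sigma_h/(\mathcal{A}f)$ and turns the last two terms into $-f(\mathcal{A}^2f^2+\mathcal{B}^2\sigma_h^2)^{1/2}$. For $\sigma_h\ll f$ the canonical light field is $\sigma_h/\sin\beta$, with $\tan\beta=\mathcal{A}/\mathcal{B}$. Hence
\begin{equation}
m_H^2=\sin^2\!\beta\left(m_0^2-\frac{\mathcal{B}^2}{\mathcal{A}}\right),\qquad\Delta\simeq\frac{2m_0^2\sin^2\!\beta}{m_h^2}\approx10^{20}
\end{equation}
for $m_0=f=10^{12}\GeV$ and $\tan\beta\geq2$. Gauge loops only shift $\mathcal{A}$ at this order.

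The $\mathbb{Z}_2$ symmetry invoked in Refs.~\cite{R21,R22} acts as $(\sigma_h,\vartheta)\to-(\sigma_h,\vartheta)$. It is exact for all $m_0^2$, $\mathcal{A}$ and $\mathcal{B}$, so it is not enhanced at $m_0^2\mathcal{A}=\mathcal{B}^2$ and cannot protect the cancellation.

\subsection{The fields and the action}

\begin{table}[t]
\centering
\begin{tabular}{c|cccccc}
\hline\hline
&SU(3)$_{\rm C}$&SU(2)$_{\rm L}$&U(1)$_{\rm Y}$&U(1)$_{\rm PQ}$&$\mathbb{Z}_2$&$\mathbb{Z}_4$\\\hline
$\phi$&1&1&0&0&$+$&1\\
$S$&1&1&0&0&$+$&$-1$\\
$X$&1&1&0&1&$+$&1\\\hline
$H$&1&2&$1/2$&0&$+$&1\\
$H_\nu$&1&2&$1/2$&0&$-$&1\\
$N_{R,i}$&1&1&0&0&$-$&$i$\\
$Q_L,\,Q_R$&3&1&$-1/3$&$1,\,0$&$+$&1\\\hline\hline
\end{tabular}
\caption{The hidden (upper block) and visible (lower block) scalars and the new fermions. The SM leptons also have $\mathbb{Z}_4$ charge $i$. The fields $\phi$ and $S$ are real.}\label{tab:fields}
\end{table}

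The fields are listed in Table~\ref{tab:fields}. Let $s_a$ run over $S$ and the two real components of $\sqrt2X$. With signature $(-+++)$, the Lagrangian is
\begin{equation}
\mathcal{L}=\frac{R^2}{6f_0^2}-\frac{R}{12}\Big(\alpha_\phi\phi^2+\sum_a\alpha_as_a^2\Big)-\frac12(\partial\phi)^2-\frac12\sum_a(\partial s_a)^2-\frac{\lambda_\phi}{4}\phi^4-V_s+\mathcal{L}_{\rm vis}+\mathcal{L}_{\rm link}\,,\label{Jordan}
\end{equation}
where $V_s=\lambda_SS^4/4+\lambda_X|X|^4$, and $\alpha=1$ is conformal coupling. The visible Lagrangian consists of the massless SM, the remaining kinetic terms and
\begin{align}
-\mathcal{L}_{\rm vis}\supset{}&\frac{\zeta}{6}\left(|H|^2+|H_\nu|^2\right)R+\lambda_{H_\nu}|H_\nu|^4+\lambda_1|H|^2|H_\nu|^2+\lambda_2|H^\dagger H_\nu|^2\nonumber\\
&+\left[\lambda_3(H^\dagger H_\nu)^2+h^{ij}\,\overline l_{L,i}\widetilde H_\nu N_{R,j}+{\rm h.c.}\right],
\end{align}
with $\zeta=1$ for the moment. The two sectors are linked by
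\begin{equation}
-\mathcal{L}_{\rm link}=\tfrac12y_iS\,\overline{N^c_{R,i}}N_{R,i}+y_QX\,\overline Q_LQ_R+{\rm h.c.}\,,
\end{equation}
which gives $M_i=y_iv_S$ and $m_Q=y_Qf_a/\sqrt2$ when $\langle S\rangle=v_S$ and $|\langle X\rangle|=f_a/\sqrt2$.

Three further couplings serve only to remove relics. The terms $\epsilon_Q\overline q_LHQ_R$ and $\epsilon_d\overline q_LH_\nu d_R$, with $\epsilon_Q\sim10^{-4}$ and $\epsilon_d\sim10^{-7}$, let $Q$ and $H_\nu$ decay long before nucleosynthesis. A term $\epsilon_S\phi S^3$ removes the domain walls of $S$. Each is the only source of breaking of a symmetry, so its smallness is technically natural, and none affects the masses computed below.

\subsection{Separation of the two sectors}\label{sec:sep}

We write $R^2/(6f_0^2)=\chi R/2-3f_0^2\chi^2/8$ with an auxiliary field $\chi$, set $b\equiv-\alpha_\phi>0$ and define
\begin{equation}
F=\chi+\frac b6\phi^2-\frac16\sum_a(\alpha_a-1)s_a^2\,,\qquad\hat g_{\mu\nu}=\frac{F}{m_P^2}g_{\mu\nu}\,.
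\end{equation}
The curvature terms are then $FR/2$ plus conformal couplings for $s_a$, $H$ and $H_\nu$. Note that $F$ does not contain the doublets. We rescale all matter fields except $\phi$ by their Weyl weights, which leaves $\mathcal{L}_{\rm vis}$ and $\mathcal{L}_{\rm link}$ unchanged.

The kinetic term of $\phi$ and $\rho\equiv\sqrt{6F}$ becomes $-3m_P^2[(\partial\rho)^2+(\partial\phi)^2]/\rho^2$. Substituting $(\rho,\phi)\propto e^\tau(1/\cosh x,\tanh x)$, with $x=\omega/(\sqrt6m_P)$, we find
\begin{align}
\mathcal{L}={}&\frac{m_P^2}{2}\hat R-\frac12(\partial\omega)^2-3m_P^2\cosh^2\!x\,(\partial\tau)^2-\sum_a\left[\frac12(\partial s_a)^2+\frac{s_a^2\hat R}{12}\right]\nonumber\\
&-\frac38f_0^2m_P^4W^2-\Lambda u^2-V_s+\mathcal{L}_{\rm vis}+\mathcal{L}_{\rm link}\,,\label{Einstein}
\end{align}
where $\Lambda=9\lambda_\phi m_P^4/b^2$ and
\begin{equation}
W=1-u+\nu\,,\qquad u=b\sinh^2\!x\,,\qquad\nu=\sum_a\frac{(\alpha_a-1)s_a^2}{6m_P^2}\,.
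\end{equation}
Here $\omega$ is the inflaton, and scale transformations shift the dilaton $\tau$. Neither field appears in $\mathcal{L}_{\rm vis}$.

We \emph{define} the quantum theory by dimensional regularisation and minimal subtraction of Eq.~(\ref{Einstein}), with no further couplings at $\mu=m_P$. This preserves the shift of $\tau$, so it is a scale-invariant prescription in the sense of Ref.~\cite{SZ}. The definition matters: a subtraction scale fixed in the original frame would couple $\omega$ to the SM trace anomaly~\cite{GT12}. The constant $\Lambda$ is adjusted so that the total vacuum energy vanishes.

If $y_i$, $y_Q$ and the fluctuations of $\hat g$ are switched off, the two sectors have independent Poincar\'e symmetries~\cite{Foot}. Any coupling between them must therefore be generated by one of these three interactions. This property and scale invariance both hold for any $\zeta$ in Eq.~(\ref{Einstein}), so we now treat $\zeta$ as a parameter. The value $\zeta=1$ is the one that follows from the polynomial Lagrangian in Eq.~(\ref{Jordan}).

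\section{Loop-induced neutrino masses}\label{sec:nu}

The squared masses of the neutral components of $H_\nu$ differ by $2\lambda_3v^2$, with $v=246\GeV$. For $M_k\gg m_{H_\nu}$, the scotogenic mass matrix~\cite{Ma,MP} is
\begin{equation}
m_\nu^{ij}=\sum_kh^{ik}h^{jk}\,\Xi_k\,,\qquad\Xi_k=\frac{\lambda_3v^2}{16\pi^2M_k}\left(\ln\frac{M_k^2}{m_{H_\nu}^2}-1\right),\label{numass}
\end{equation}
up to an overall phase. In terms of the lepton mixing matrix $U$, we choose
\begin{equation}
h^{i1}=h_1e^{i\delta}U^*_{i3}\,,\quad h^{i2}=h_2U^*_{i3}\,,\quad h^{i3}=h_3U^*_{i2}\,,\qquad M_1:M_2:M_3=1:1.2:1.5\,.\label{texture}
\end{equation}
We take $h_1\ll h_{2,3}$, which is protected by the symmetry $N_1\to-N_1$. Then $U^Tm_\nu U={\rm Diag}(0,h_3^2\Xi_3,h_2^2\Xi_2)$, so the measured mixing is reproduced by construction. The masses $0.0087$~eV and $0.050$~eV determine $\lambda_3h_2^2$ and, for the spectra found below, give $h_3^2=0.21h_2^2$. For later use we define
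\begin{equation}
\mathcal{M}^2\equiv\sum_kM_k^2(h^\dagger h)_{kk}=1.32\,h_2^2M_2^2\,.
\end{equation}

\section{The inflationary paradigm}\label{sec:inflation}

\subsection{Inflation parameters}

Since $(du/dx)^2=4u(u+b)$, the inflaton mass at the minimum $u=1$ is $m^2=(1+b)f_0^2m_P^2/2$. In numerical results we assume $b\ll10^{-2}$. During inflation $0<W<1$ and $\Hub^2=f_0^2m_P^2W^2/8$, so the singlets have squared masses
\begin{equation}
m_{a,\rm eff}^2=2\Hub^2\left[1+\frac{\alpha_a-1}{W}\right]\geq2\alpha_a\Hub^2\qquad(\alpha_a>1)\,.\label{heavy}
\end{equation}
They stay at the origin, and inflation is driven by $\omega$ alone.

Put $y=1/u$ and $G=d\ln V/d\ln y$. For $b\to0$ the slow-roll relations read
\begin{equation}
N=\frac32\int\frac{dy}{yG}\,,\quad n_s=1+\frac43\,y\frac{dG}{dy}-\frac23G^2\,,\quad r=\frac{16}{3}G^2\,,\quad A_s=\frac{V}{8\pi^2G^2m_P^4}\,.\label{slowroll}
\end{equation}
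In our case $G=2/(y-1)$ and $N=\frac34(y-\ln y-1.39)$. The decay rate found in Section~\ref{sec:reheat} corresponds to $N\approx52$ at the pivot scale $0.05~{\rm Mpc}^{-1}$. Thus $y=75.0$ and
\begin{equation}
m=3.1\times10^{13}\GeV\,,\qquad n_s=0.963\,,\qquad r=0.0039\,,\qquad\ell\equiv\ln\frac{m_P^2}{m^2}=22.5\,.
\end{equation}

Microwave background data give $n_s=0.9682\pm0.0032$ and $r<0.034$. Adding DESI data moves the tilt to $0.9728\pm0.0029$~\cite{Balkenhol}, more than $3\sigma$ above our value. If this shift persists, it can be accommodated by the scale-invariant term $\chi^3/\phi^2$, the analogue of an $R^3$ correction~\cite{Huang}. This replaces $W^2$ by $W^2+\kappa W^3/u$, so that $G\simeq2/(y-1)+\kappa y$. For $\kappa=5\times10^{-5}$, Eq.~(\ref{slowroll}) gives $y=78.8$, $n_s=0.970$ and $r=0.0047$, with $m$ larger by $9\%$. The new term is cubic in $W$ and leaves the form of the mass formulae and decay rates below unchanged. We quote numbers for $\kappa=0$.

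\subsection{The singlet mass parameters}

Neglecting $V_s$ and $\Lambda$ for the moment, every point of the valley $W=0$ is a flat-space solution. The one-loop potential along the valley is therefore an on-shell quantity. Only the inflaton is massive there, so
\begin{equation}
V_1=-\frac{m_{\rm eff}^4}{64\pi^2}\,\ell\,,\qquad m_{\rm eff}^2=\frac34f_0^2m_P^4\left[(\partial_\omega W)^2+(\partial_sW)^2\right],
\end{equation}
where we display one singlet $s$ with coupling $\alpha$. Its conformal coupling alters its kinetic term at relative order $s^2/m_P^2$, which enters $m_{\rm eff}^2$ only at order $s^4$. Using $u=1+\nu$, we obtain
\begin{equation}
m_{\rm eff}^2=\frac{f_0^2m_P^2}{2}\big[u(u+b)+(\alpha-1)\nu\big]=m^2\left[1+\nu\left(1+\frac{\alpha}{1+b}\right)\right]+\mathcal{O}(\nu^2)\,.
\end{equation}
A vanishing vacuum energy requires $\Lambda=-V_1(0)$. The total potential along the valley is then $V_1+\Lambda u^2=2\alpha\nu V_1(0)/(1+b)\equiv-\mu_s^2s^2/2$, with
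\begin{equation}
\mu_s^2=\frac{\alpha(\alpha-1)}{1+b}\,\frac{m^4\ell}{96\pi^2m_P^2}=(6.2\times10^7\GeV)^2\,\alpha(\alpha-1)\,.\label{singlet}
\end{equation}

The zeros at $\alpha=0$ and $\alpha=1$ agree with Ref.~\cite{Agravity}. The expression of Ref.~\cite{HillRoss}, used in Refs.~\cite{FHNR,R22}, has the same normalisation but contains $\alpha(\alpha+b)$ in place of $\alpha(\alpha-1)$. The difference, $\alpha m^4\ell/(96\pi^2m_P^2)$, equals $\alpha|R|/6$ for $R=4V_1(0)/m_P^2$. It is thus the effect of the curvature that an uncancelled vacuum energy would produce, and it is absent in flat space.

For $\alpha>1$ a singlet is heavy during inflation, by Eq.~(\ref{heavy}), and tachyonic afterwards. We take $\alpha_S=10$, $\alpha_X=3/2$, $\lambda_S=0.1$ and $\lambda_X=3\times10^{-6}$, which give
\begin{align}
&\mu_S=5.9\times10^8\GeV\,,&&v_S=\mu_S/\sqrt{\lambda_S}=1.9\times10^9\GeV\,,\nonumber\\
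&\mu_X=5.4\times10^7\GeV\,,&&f_a=\mu_X/\sqrt{\lambda_X}=3.1\times10^{10}\GeV\,.\label{scales}
\end{align}
The radial modes have masses $m_{S,X}=\sqrt2\mu_{S,X}$.

\subsection{The Higgs mass parameter}\label{sec:higgs}

We now set $y_i=y_Q=0$ and determine what gravity alone transmits to the doublets.

\textbf{Order $1/m_P^2$:} A diagram for the zero-momentum two-point function of $H$ is scaleless unless it contains a hidden-sector subdiagram. Such a subdiagram can be attached only by gravitons. If one graviton attaches it, it is a tadpole. The sum of all graviton tadpoles, including $\Lambda$, is proportional to the total vacuum energy $V_{\rm vac}$ and vanishes. This holds whatever the rest of the diagram is, and hence to all orders in the visible couplings. Every surviving diagram has at least two graviton propagators, each proportional to $1/m_P^2$. The mass correction therefore starts at order $m^6/m_P^4$ and at two loops.

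The bound of Ref.~\cite{Catinari} comes from one of these tadpoles. It is argued there that a cosmological constant cannot cancel its momentum-dependent part. However, the momentum dependence lies in the $\zeta$ vertex and the graviton propagator, which multiply the loop and the counterterm alike. Equivalently, after the Weyl rescaling $\Omega(H)$ that removes $\zeta$, the loop and the counterterm enter the potential in $d$ dimensions only through the combination $\Omega^{-d}V_{\rm vac}=0$.

\textbf{Order $1/m_P^4$:} We compute the two-loop Euclidean vacuum energy in a constant background $H^\dagger H=\sigma_h^2/2$, in $d=4-2\epsilon$ dimensions. The inflaton can be treated as a free field, since its self-interactions cost further powers of $m/m_P$. With $\varphi$ the fluctuation of $\sigma_h$, the background enters through
\begin{equation}
\mathcal{L}_E\supset\frac{\zeta}{12}\sigma_h^2\hat R+\frac{\zeta}{6}\sigma_h\varphi\hat R\,.\label{twoterms}
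\end{equation}

Let $p$ and $q$ be the inflaton momenta, $k=p+q$, $A=p^2+m^2$ and $B=q^2+m^2$. The vertex of the inflaton energy-momentum tensor and its trace are
\begin{equation}
t_{\mu\nu}=-p_\mu q_\nu-p_\nu q_\mu+\delta_{\mu\nu}(p\cdot q-m^2)\,,\qquad t=c\,(k^2-A-B)-2m^2\,,
\end{equation}
with $c=(d-2)/2$. We need two integrals,
\begin{equation}
J=\int_p\frac1A\simeq-\frac{m^2}{16\pi^2\epsilon}\left(\frac{\mu^2}{m^2}\right)^{\epsilon},\qquad I=\int_{p,q}\frac{1}{k^2AB}=-\frac{c}{d-3}\,\frac{J^2}{m^2}\,.\label{IBP}
\end{equation}
To obtain the second, we integrate $\partial_k\cdot[k/(k^2AB)]$ at fixed $p$ and use $2k\cdot q=k^2+B-A$. This gives $(d-3)I=\int(AB^2)^{-1}=-J\,\partial J/\partial m^2$, where $J\propto m^{2c}$. In what follows, a term in which $A$ or $B$ cancels from the denominator contains a scaleless power integral and vanishes. The same is true of the seagull diagrams.

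The first term of Eq.~(\ref{twoterms}) shifts the coefficient of the Einstein term, $m_P^2\to m_P^2-\zeta\sigma_h^2/6$. It contributes through the vacuum diagram with one exchanged graviton, which in de Donder gauge is
\begin{equation}
V_2^{(a)}=-\frac{1}{4(m_P^2-\zeta\sigma_h^2/6)}\int_{p,q}\frac{\mathcal{N}}{k^2AB}\,,\qquad\mathcal{N}=t_{\mu\nu}t_{\mu\nu}-\frac{t^2}{d-2}\,.
\end{equation}
Contracting the indices gives
\begin{align}
\mathcal{N}&=2p^2q^2+4m^2p\cdot q-\frac dc\,m^4\nonumber\\
&=2AB-4m^2(A+B)+2m^2k^2+\frac{2(d-3)}{c}\,m^4\,.
\end{align}
By Eq.~(\ref{IBP}), the integral equals $2m^2J^2-2m^2J^2=0$. This diagram therefore vanishes in every dimension, and there is no two-loop term linear in $\zeta$.

The second term of Eq.~(\ref{twoterms}) lets $\varphi$ propagate between two curvature vertices. The trace of the linearised Einstein equation replaces each $\hat R$ by $-T_{\mu\mu}/(c\,m_P^2)$, so
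\begin{equation}
V_2^{(b)}=-\frac14\left(\frac{\zeta\sigma_h}{6c\,m_P^2}\right)^2\int_{p,q}\frac{t^2}{k^2AB}\,.
\end{equation}
With $\int k^2/(AB)=-2m^2J^2$, the integral is
\begin{equation}
-2c^2m^2J^2-4c\,m^2J^2+4m^4I=-2c^2\,\frac{d+1}{d-3}\,m^2J^2\,.
\end{equation}
The unrenormalised coefficient of $\sigma_h^2/2$ is thus
\begin{equation}
\frac{\zeta^2}{36}\,\frac{d+1}{d-3}\,\frac{m^2J^2}{m_P^4}\,.
\end{equation}

At $\mu=m_P$ its double pole has the form $e^{2\epsilon\ell}/\epsilon^2$. The diagrams with one-loop counterterms are proportional to $e^{\epsilon\ell}/\epsilon^2$, and their relative coefficient must be $-2$ for the non-local pole $\ell/\epsilon$ to cancel. Including the overall counterterm, the leading logarithm is $(e^{\epsilon\ell}-1)^2/\epsilon^2\to\ell^2$. We arrive at
\begin{equation}
\delta_gm_H^2=\frac{5\zeta^2}{36}\,\frac{m^6\,\ell^2}{(16\pi^2)^2m_P^4}=7.6\times10^4\,\zeta^2\GeV^2\,.\label{main}
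\end{equation}
The doublet $H_\nu$ receives the same term. For $\zeta=1$ the result depends only on the inflaton mass, which is fixed by $A_s$, and it lies at the EW scale. For a general decoupled scalar, Eq.~(\ref{main}) replaces the bound $m\lesssim10^{10-11}\GeV$ of Ref.~\cite{Catinari} by $m\lesssim2\times10^{13}\,|\zeta|^{-1/3}\Delta^{1/6}\GeV$.

At three loops there are terms proportional to a SM coupling $g^2\approx0.3$ that survive for $\zeta=0$~\cite{dGHT}. We have not computed them. Allowing the maximal power of the logarithm, power counting gives the estimate
\begin{equation}
\frac{g^2m^6}{(16\pi^2)^3m_P^4}\,\frac{\ell^3}{3!}\approx(60\GeV)^2\,,
\end{equation}
which is below $|m_H^2|$.

\subsection{Reheating}\label{sec:reheat}

Expanding Eq.~(\ref{Einstein}) about $u=1$ gives interactions $g_a\,\delta\omega\,s_a^2/2$, where $|g_a|=(\alpha_a-1)m^2/(\sqrt6m_P)$ for small $b$. On shell, the derivative coupling of the dilaton has the same form with $\alpha_a-1$ replaced by 1. Each channel has the width $g_a^2/(32\pi m)$, so the total width is
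\begin{equation}
\Gamma=\left[(\alpha_S-1)^2+2(\alpha_X-1)^2+1\right]\frac{m^3}{192\pi m_P^2}=710\GeV\,.
\end{equation}

Parametric resonance does not change this picture. It acts on $S$ only while $\Hub\gtrsim m/[\pi(\alpha_S-1)^2]$, and the quartic coupling stops it at an energy density of order $\max(m^2,\alpha_Sm\Hub)^2/\lambda_S$. By this estimate, less than $10^{-4}$ of the inflaton energy is transferred. The domain walls of $S$ have tension $2m_Sv_S^2/3$ and feel a pressure $2\mu_3v_S^3$, where $\mu_3=\epsilon_S\sqrt{6/b}\,m_P$. They collapse at $\Hub\sim3\mu_3v_S/m_S$, which precedes the inflaton decay for $\mu_3\sim1$~TeV.

We define $T$ from the visible radiation density, with $g_*\approx120$, so that $\Hub=1.49\times10^{-18}\,T^2/{\rm GeV}$ after the decay. The number of decayed inflatons per unit final entropy is~\cite{ST}
\begin{equation}
Y_\omega=1.22\,\frac{\sqrt{\Gamma m_P}}{g_*^{1/4}m}=4.9\times10^{-4}\,.
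\end{equation}
The dominant chain is $\omega\to SS\to4N$. It yields RHNs with mean momentum $3T/(16Y_\omega)\approx380\,T$.

The partial widths of $S$ are $m_SM_i^2/(16\pi v_S^2)$, and their sum exceeds $0.1\GeV$ for the benchmarks of Table~\ref{tab:bench}. Equating the time-dilated widths to $\Hub$, we find that $S$ decays at $T\gtrsim4\times10^7\GeV$, while still relativistic. Likewise, $N_{2,3}$ decay at $T\gtrsim10^6\GeV$ and establish the SM plasma. The weakly coupled $N_1$ streams freely, with the abundance
\begin{equation}
Y_1=4Y_\omega\,\frac{M_1^2}{M_1^2+M_2^2+M_3^2}=4.2\times10^{-4}\,.\label{Y1}
\end{equation}

The radial mode of $X$ has the width $m_X^3/(32\pi f_a^2)\approx5\GeV$ and decays into axions while relativistic. These axions, the directly produced ones and the dilatons form dark radiation:
\begin{equation}
\Delta N_{\rm eff}=\frac{43}{7}\left(\frac{10.75}{g_*}\right)^{1/3}\frac{1+2(\alpha_X-1)^2}{(\alpha_S-1)^2}=0.05\,.
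\end{equation}
Thermal axions, which decouple above the EW scale, add at most $0.03$. The total is consistent with $N_{\rm eff}=3.02\pm0.10$~\cite{Neff}, and it decreases for larger $\alpha_S$.

\section{EW symmetry breaking and vacuum stability}

\subsection{The RG equations with scotogenic neutrinos}

We now restore $y_i$ and $y_Q$. With $\mathcal{D}=16\pi^2\mu\,d/d\mu$, the inhomogeneous terms in the renormalisation group (RG) equations of the doublet masses are~\cite{MP}
\begin{equation}
\mathcal{D}m_{H_\nu}^2\supset-4\mathcal{M}^2\,,\qquad\mathcal{D}m_H^2\supset(4\lambda_1+2\lambda_2)\,m_{H_\nu}^2\,.
\end{equation}
Above $m_S$ these describe the couplings $S^2|H_\nu|^2$ and $S^2|H|^2$, evaluated at $S=v_S$. We integrate from $m_P$ with vanishing initial values. With $L_N=\ln(m_P/M_2)$ and $L_\nu=\ln(M_2/m_{H_\nu})$, the result is
\begin{equation}
\delta_\nu m_{H_\nu}^2=\frac{4\mathcal{M}^2L_N}{16\pi^2}\,,\qquad\delta_\nu m_H^2=-\frac{4\lambda_1+2\lambda_2}{16\pi^2}\left(\frac{L_N}{2}+L_\nu\right)\delta_\nu m_{H_\nu}^2\,.\label{nuloop}
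\end{equation}
For $2\lambda_1+\lambda_2>0$ the signs are the required ones: $H_\nu$ stays inert and $H$ becomes tachyonic. Diagrams with an internal $S$ line, including those dressed by an inflaton loop, replace $v_S^2$ by a quantity of order $\mu_S^2\ell/(16\pi^2)$. They are of relative order $\lambda_S\ell/(16\pi^2)\sim10^{-2}$.

The quark $Q$ acts through gauge bosons. At $k\gg m_f$, a Dirac fermion with index $T_f$ adds $\Pi_f=-8g^2T_fm_f^2/(16\pi^2)$ to the inverse gauge propagator. In Landau gauge, two different insertions contribute $-\frac32(16\pi^2)^{-1}\int d\ln k^2\,\Pi\,\Pi'$ to the potential for each gauge boson. For hypercharge we pair $Q$, with $T_f=1/3$, with the tree-level term $g_Y^2|H|^2/2$. For the eight gluons we pair it with the top quark. Thus
\begin{equation}
\delta_Qm_H^2=m_Q^2\int_{m_Q^2}^{m_P^2}d\ln k^2\left[\frac{2g_Y^4}{(16\pi^2)^2}-\frac{192\,g_C^4y_t^2}{(16\pi^2)^3}\right]\approx(1.7-3.7)\times10^{-4}\,m_Q^2\,.\label{Qloop}
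\end{equation}
The first term agrees with Ref.~\cite{FPS}. To evaluate the two terms we approximated the running by $g_Y^{-2}=7.6-0.047L$, $g_C^{-2}=0.96+0.040L$ and $y_t^2=0.67\,(0.96\,g_C^2)^{1.15}$, with $L=\ln(k^2/m_Q^2)$. Each term is smaller than $|m_H^2|$ for $m_Q\lesssim4.5$~TeV.

\subsection{Benchmark results}

We take $\lambda_1=0.2$, $\lambda_2=0$, $h_2=4\times10^{-3}$ and $m_Q=2$~TeV. The common scale of the $y_i$ is then fixed by requiring that Eqs.~(\ref{main}), (\ref{nuloop}) and (\ref{Qloop}) add up to the observed $m_H^2$. The results are shown in Table~\ref{tab:bench}.

Higher logarithms, from the running of the couplings and the homogeneous terms of the RG equations, are expected to change the entries by tens of per cent. Such changes are absorbed in the $y_i$. For $\kappa=5\times10^{-5}$, the gravitational term grows by a factor $1.7$, giving $\Delta\approx17$ and $\Delta\approx3$.

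\begin{table}[t]
\centering
\begin{tabular}{c|cc}
\hline\hline
&A ($\zeta=1$)&B ($\zeta=1/3$)\\\hline
$\delta_gm_H^2$ [GeV$^2$]&$7.6\times10^4$&$8.5\times10^3$\\
$\delta_\nu m_H^2$ [GeV$^2$]&$-8.3\times10^4$&$-1.55\times10^4$\\
$\delta_Qm_H^2$ [GeV$^2$]&$-8\times10^2$&$-8\times10^2$\\
$\Delta$&$11$&$2.0$\\\hline
$M_2$ [GeV]&$2.2\times10^5$&$9.4\times10^4$\\
$y_2$&$1.2\times10^{-4}$&$5.0\times10^{-5}$\\
$m_{H_\nu}$ [GeV]&$940$&$400$\\
$\lambda_3$&$1.8\times10^{-4}$&$7.7\times10^{-5}$\\\hline
$h_1$&$3.3\times10^{-8}$&$2.1\times10^{-8}$\\
$w$&$0.20$&$0.47$\\
$|Y_B/\sin2\delta|$&$\gtrsim2.0\times10^{-10}$&$\gtrsim1.4\times10^{-10}$\\\hline\hline
\end{tabular}
\caption{The two benchmarks. The last three rows are derived in Section~\ref{sec:lepto}.}\label{tab:bench}
\end{table}

The coupling $\lambda_1$ also raises the Higgs quartic coupling, by $2\lambda_1^2\ln(\mu/m_{H_\nu})/(16\pi^2)$. This is at least $0.008$ above $10^{10}\GeV$. For $m_t=172.1\GeV$, the central value used in Ref.~\cite{R22}, the SM quartic is positive below that scale and stays above about $-0.007$~\cite{Buttazzo}. To this accuracy, the potential along $H$ is stable up to $m_P$.

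\section{Leptogenesis}\label{sec:lepto}

The CP asymmetry in $N_1\to lH_\nu$ is~\cite{CRV}
\begin{equation}
\varepsilon_1=\sum_{j\neq1}\frac{{\rm Im}[(h^\dagger h)_{1j}^2]}{8\pi(h^\dagger h)_{11}}\sqrt{x_j}\left[\frac{1}{1-x_j}+1-(1+x_j)\ln\frac{1+x_j}{x_j}\right],
\end{equation}
with $x_j=M_j^2/M_1^2$. For Eq.~(\ref{texture}) only $j=2$ contributes, and
\begin{equation}
|\varepsilon_1|=\frac{3.07\,h_2^2}{8\pi}\,|\sin2\delta|=1.95\times10^{-6}\,|\sin2\delta|\,.
\end{equation}
We choose $h_1$ such that the width $\Gamma_1=h_1^2M_1/(8\pi)$ equals $\Hub$ at $T_0=M_1/80$. Three effects can reduce the resulting asymmetry, and we bound them in turn.

\textbf{Inverse decays:} With $K_2=\Gamma_2/\Hub(M_2)$ and $z=M_2/T$, the washout exponent accumulated after $z$ is~\cite{BDP}
\begin{equation}
\frac{K_2}{4}\int_z^\infty dz'\,z'^3\mathcal{K}_1(z')\simeq0.31\,K_2\,z^{5/2}e^{-z}\,,
\end{equation}
where $\mathcal{K}_1$ is a modified Bessel function. Both benchmarks have $K_2<5\times10^6$, so this is at most about $0.01$ at $T_f=M_2/27$. The processes involving $N_3$ stop earlier. The fraction of $N_1$ that decays before $T_f$ is at most $\Gamma_1t_f=T_0^2/(2T_f^2)=0.04$, and we discard it.

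\textbf{$\Delta L=2$ scattering:} At $T\ll M_2$ the washout rate is~\cite{BDP}
\begin{equation}
\Gamma_W=\frac{3T^3}{4\pi^3}\left(\frac{h_2^4}{M_2^2}+\frac{h_3^4}{M_3^2}\right).
\end{equation}
We use this one-flavour rate, which is conservative because it sums over all flavour channels. An asymmetry created at $T$ survives with the factor $e^{-wT/T_0}$, where $w=\Gamma_W/\Hub$ at $T_0$.

Without time dilation, a decay at $t=\tau_1/\Gamma_1$ occurs at $T=T_0/\sqrt{2\tau_1}$. Averaging with the weight $e^{-\tau_1}$ gives $\langle T\rangle=\sqrt{\pi/2}\,T_0$, and time dilation only lowers this value. By Jensen's inequality, the efficiency satisfies
\begin{equation}
\eta\geq0.99\left(e^{-\sqrt{\pi/2}\,w}-0.04\right),
\end{equation}
which is $0.73$ for benchmark A and $0.51$ for benchmark B.

\textbf{Late decays:} Sphalerons freeze out at $T_s\approx131\GeV$. A particle whose Lorentz factor is then $\gamma_s$ had $\gamma\leq\gamma_sT/T_s$ at earlier times. It has therefore lived through at least $T_0^2/(3\gamma_sT_s^2)$ lifetimes. In the less favourable benchmark B, this is 15 for the mean momentum and more than 6 for four times the mean, so the loss is negligible. Typical decays occur at $T\approx M_1/200$, with momentum about $2M_1$. Since $N_1$ carries a fifth of the radiation energy, its rest mass adds only a few per cent to the entropy.

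With the sphaleron conversion factor $0.35$ and Eq.~(\ref{Y1}), we obtain
\begin{equation}
|Y_B|=0.35\,Y_1|\varepsilon_1|\,\eta=2.8\times10^{-10}\,\eta\,|\sin2\delta|\,.
\end{equation}
For maximal phase, both benchmarks exceed the observed $Y_B=8.7\times10^{-11}$. The observed magnitude and sign are therefore reached for an intermediate value of $\delta$, with $|\sin2\delta|$ between about $0.3$ and $0.6$.

\section{QCD axion dark matter}

The quark $Q$ gives the PQ symmetry a colour anomaly with domain wall number one. The phase of $X$ is thus a QCD axion and relaxes the strong CP angle to zero~\cite{PQ,KSVZ}. From Eq.~(\ref{scales}), its mass is~\cite{Cortona}
\begin{equation}
m_a=5.7~\mu{\rm eV}\times\frac{10^{12}\GeV}{f_a}\approx180~\mu{\rm eV}\,.
\end{equation}

By Eq.~(\ref{heavy}), the squared mass of $X$ during inflation is at least $3\Hub^2$, which exceeds $9\Hub^2/4$. Its super-horizon power spectrum therefore scales as $k^3$, and no isocurvature perturbation remains on the scales of the microwave background. Restoring the PQ symmetry through a coupling to the inflaton is also used in Ref.~\cite{Bao}. Here it follows from the same condition, $\alpha_X>1$, that makes the loop-induced mass tachyonic.

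The symmetry breaks at $\Hub\sim\mu_X$, with uncorrelated phases in different Hubble patches. There is thus no initial angle to choose. The resulting strings decay at the QCD epoch, when each becomes the boundary of a single wall. For this history, the simulations of Ref.~\cite{Saikawa} give the observed DM density for an axion mass between about $95$ and $450~\mu$eV, a range that contains our value.

That range reflects an extrapolation in $\ln(m_X/\Hub)$, which is about 58 in our model instead of the usual value near 70. A revised range can be met by changing $\lambda_X$ at fixed $m_Q$. This does not affect the Higgs mass, the dark radiation or the BAU.

\section{Other open questions in fundamental physics}

\textbf{Quantum gravity:} Our results concern the effective theory below $m_P$. We assume that its completion adds no Higgs mass of its own and supplies the separated form of Eq.~(\ref{Einstein}). In particular, it must not add Planck-suppressed inflaton-Higgs operators with coefficients of order one. We have shown that this form is radiatively stable, but we have not derived it. Like Refs.~\cite{R22,SMASH,VISH}, we also assume that the completion respects the PQ symmetry.

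\textbf{The cosmological constant:} The coupling $\lambda_\phi$ is tuned to cancel the vacuum energy, as it must be in Ref.~\cite{R22}. The same adjustment removes the Higgs mass correction of order $m^4/m_P^2$, so no second tuning is involved.

\textbf{The small couplings:} The values of $y_i$, $y_Q$, $h_1$, $\lambda_3$ and $\lambda_X$ are radiatively stable but unexplained. The gravitational term in Eq.~(\ref{main}) is a prediction for given $\zeta$. The comparable size of the neutrino term in Eq.~(\ref{nuloop}) is a choice of Yukawa couplings.

\section{Summary and conclusions}

We have constructed a scale-invariant $R^2$ model that addresses the six problems considered in Ref.~\cite{R22}. Our conclusions are the following.

\textbf{(i) Naturalness:} A heavy scalar that communicates with the SM only through gravity does not correct the Higgs mass at order $m^4/m_P^2$ in flat space. At two loops the term linear in the non-minimal coupling vanishes, and the quadratic term is given by Eq.~(\ref{main}). The complete model has $\Delta\approx11$ for the polynomial action and $\Delta\approx2$ for $\zeta=1/3$. This compares with $\Delta\sim10^{20}$ for the TNH model and with the tuning of one part in $10^{3-4}$ found for scale-invariant $R^2$ inflation in Ref.~\cite{FHNR}. Unlike the protection in Refs.~\cite{VISH,VISH2}, it covers gravitational loops.

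\textbf{(ii) The origin of the scales:} Inflaton loops give the singlets tachyonic masses near $10^8\GeV$. Their expectation values break the PQ symmetry and give mass to the RHNs, whose loops in turn break the EW symmetry.

\textbf{(iii) Cosmology:} The couplings that generate these masses also restore the PQ symmetry during inflation and reheat the Universe. The decay chain of the inflaton supplies the RHNs that produce the BAU, and the axion supplies the DM.

The benchmarks have $r\approx0.004$, $\Delta N_{\rm eff}$ between $0.05$ and $0.08$, and an axion near $200~\mu$eV. They also contain a nearly inert doublet below about 1~TeV and a vector-like quark of a few TeV, neither of which can be made much heavier without increasing $\Delta$.

\end{document}
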